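\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\forg}{\operatorname{for}}

\numberwithin{equation}{subsection}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Moduli of curves, covers of the line, and the Krichever map}
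\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem that pointed curves with a nonspecial divisor
$a_1p_1+\ldots+a_np_n$ of degree $g$, rigidified by tangent vectors, form an affine scheme of
finite type, which is a free quotient of a locus of subalgebras in the Sato Grassmannian.
No Gr\"obner bases are needed: the curve is recovered as a finite flat cover of $\P^1$, and the
formal parameters are normalized by extracting one root at each marked point.
The proof also determines exactly which primes have to be inverted.
\end{abstract}

\maketitle

\section*{Introduction}

A projective curve with formal parameters at some smooth points determines an algebra of Laurent
series, formed by the expansions of the functions that are regular away from these points.
Polishchuk \cite{P} used this construction, the Krichever map, to produce affine moduli spaces of
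curves with arbitrary reduced singularities. Their torus quotients lead to modular
compactifications of $\mathcal{M}_{g,n}$. The purpose of this paper is to give a simpler proof of his main
result, which consists of Theorems A and B of \cite{P}.

Fix integers $a_1,\ldots,a_n\ge 0$ with sum $g\ge 1$, and write $\ba=(a_1,\ldots,a_n)$.
The stack $\tU^{ns}_{g,n}(\ba)$ classifies reduced connected projective curves $C$ of arithmetic
genus $g$ with distinct smooth points $p_1,\ldots,p_n$ and a nonzero tangent vector at each of
them, subject to two conditions: $p_1+\ldots+p_n$ is ample, and $H^1(C,\OO(\sum a_ip_i))=0$.
Replacing the tangent vectors by formal parameters gives the stack $\tU^{ns,(\infty)}_{g,n}(\ba)$.
Set
$$N=\begin{cases} 6, & g=n=1,\\ (a_1+1)\cdots(a_n+1), & \text{otherwise.}\end{cases}$$

\medskip

\noindent
{\bf Theorem A.} {\it (i) Over $\Z[1/N]$ the stack $\tU^{ns}_{g,n}(\ba)$ is an affine scheme of
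finite type, on which $\G_m^n$ acts by rescaling the tangent vectors.

\noindent
(ii) Forgetting a point of weight zero defines a morphism
$$\forg_{n+1}:\tU^{ns}_{g,n+1}(\ba,0)\to\tU^{ns}_{g,n}(\ba),$$
which lifts to the complements of the marked points in the universal curves.

\noindent
(iii) If $\ba_1=\ba,\ba_2,\ldots,\ba_r\in\Z_{\ge 0}^n$ all have sum $g$, then
$\bigcap_l\tU^{ns}_{g,n}(\ba_l)$ is the nonvanishing locus of a single function on
$\tU^{ns}_{g,n}(\ba)$.}

\medskip

The weights $\ba$ single out an open cell $SG^\ba$ in the Sato Grassmannian of subspaces of
$\prod_ik((t_i))$ containing $1$. The subalgebras form a closed subscheme $ASG^\ba\subset SG^\ba$.
Both schemes carry an action of the group $\fG$ of substitutions $t_i\mapsto t_i+O(t_i^2)$ (see
Section \ref{cell-sec}). A {\it section} for an action of $\fG$ on $X$ is a closed subscheme
$\Sigma\subset X$ for which $\fG\times\Sigma\to X$ is an isomorphism.

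\medskip

\noindent
{\bf Theorem B.} {\it Over $\Z[1/N]$ the action of $\fG$ on $SG^\ba$ has a section which is an
infinite-dimensional affine space. The Krichever map gives the horizontal isomorphisms in a
commutative square of affine schemes
$$\begin{CD}
\tU^{ns,(\infty)}_{g,n}(\ba) @>{\Kr}>{\sim}> ASG^\ba\\
@VVV @VVV\\
\tU^{ns}_{g,n}(\ba) @>{\overline{\Kr}}>{\sim}> ASG^\ba/\fG
\end{CD}$$
in which each vertical map is the quotient by a free action of $\fG$.}

\medskip

These statements are a little stronger than the original ones. In \cite{P} the integer $N$ is not
specified, and Theorem B is proved over $\Q$. Our $N$ is optimal (Proposition \ref{sharp-prop}).
When all $a_i\le 1$ it has the same prime factors as the value found in \cite[Thm.\ A]{P-ns}.
We use a different section from the section $\Sigma^{\ba,i_0}$ of \cite{P}, but we also treat the
latter (Proposition \ref{old-section-prop}). The further results of \cite{P}, on GIT quotients and
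on special divisors, are not discussed here.

The proof in \cite{P}, like those of the special cases in \cite{P-ainf}, \cite{P-ns} and
\cite{P-W}, passes through a scheme parametrizing Gr\"obner bases. This gives explicit equations,
but it discards the Laurent expansions. The orders of poles then have to be deduced from the
relations \cite[Sec.\ 1.6, 1.7]{P}, and the embedding into Laurent series has to be rebuilt by means
of marked and weakly marked algebras \cite[Sec.\ 1.5]{P}. Moreover, the section is found by an
infinite sequence of substitutions with unbounded denominators \cite[Sec.\ 1.4]{P}, so the argument
has to be repeated on truncated Grassmannians to reach $\Z[1/N]$.

Our proof stays inside the ring of Laurent series and needs none of these constructions.
It has three steps. First, a subalgebra $W\in ASG^\ba(R)$ and the ring of power series are free
modules over $R[x]$ and $R[[1/x]]$, for a suitable $x\in W$, with bases that agree up to powers of
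$x$. This exhibits the curve as a finite flat cover of $\P^1_R$ and inverts $\Kr$ over $\Z$.
Second, up to an additive constant there is only one function in
$H^0(\OO(p_i+\sum a_jp_j))$ with a given leading term at $p_i$. We choose the parameter in which
it equals $t_i^{-a_i-1}$, and one linear equation fixes the constant. Third, with this choice all
Laurent coefficients lie in the ring generated by the structure constants of $W$ over $R[x]$ and
finitely many other elements.

The ingredients have a long history. Recovering a curve as $\Proj$ of a Rees algebra is standard in
this subject (see \cite{Mum}, \cite[Sec.\ 6]{SW}, \cite{Mulase}) and is also done in \cite{P}.
The Krichever correspondence in families is studied in \cite{Quandt} and \cite{MP}.
Badulin and Levashev \cite{BL} recently established it over an arbitrary ring for curves with one
marked point, so we claim no novelty for the statement of Proposition \ref{Kr-prop} when $n=1$.
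The basis in Lemma \ref{basis-lem} is a version over a ring of the normal basis of Dedekind and
Weber \cite{DW}, that is, of the splitting of a vector bundle on $\P^1$. In genus $2$, a basis over
$R[x]$ is used in \cite[Sec.\ 2.1]{P-W}. Taking a root of a function as a local parameter is
classical; it underlies the passage from the KP to the KdV hierarchies in \cite{SW}. Fixing an
additive constant at another marked point is borrowed from \cite[Sec.\ 1.4]{P} and
\cite[Sec.\ 1.2]{P-ns}. The coordinates on $SG^\ba$ and the constructions in Theorem A(ii),(iii)
follow \cite{P}. No result from any of these works is used in the proofs.

Section \ref{main-sec} contains the three steps and the proof of Theorems A and B.
In Section \ref{more-sec} we show that $N$ cannot be improved, and we describe the section
$\Sigma^{\ba,i_0}$.

\medskip

\noindent
{\it Notation and conventions.}
Rings are commutative and need not be Noetherian. Schemes and stacks are viewed as functors on
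rings. A family of curves $C\to\Spec R$ is flat, proper and finitely presented. For a pointed family
and $\bb\in\Z^n_{\ge 0}$ we write $P=\sum p_i$ and $D_\bb=\sum b_ip_i$. Apart from Riemann--Roch, we
use the following general facts.

\begin{itemize}
\item[(F1)] If $\LL$ is ample on a proper $R$-scheme $C$, then
$C\simeq\Proj\bigoplus_{k\ge 0}H^0(C,\LL^k)$ canonically. In particular, the nonvanishing locus of a
section of $\LL$ is affine \cite[II, 4.5.2]{EGA}.
\item[(F2)] If a line bundle $\LL$ on a family of curves has no $H^1$ on the geometric fibers, then
$H^1(C,\LL)=0$, and $H^0(C,\LL)$ is a finite projective module whose formation commutes with base
change (cohomology and base change, \cite[III, \S7]{EGA}).
\item[(F3)] A family of curves is smooth at the regular points of its geometric fibers, and a
section contained in the smooth locus is a Cartier divisor \cite[IV, 17.5.1, 17.12.1]{EGA}.
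\end{itemize}

If $m$ is invertible in $R$, then each element of $1+tR[[t]]$ has a unique $m$th root in
$1+tR[[t]]$. It is given by the binomial series, whose coefficients lie in $\Z[1/m]$.

\section{Moduli spaces of curves via covers of the line}\label{main-sec}

\subsection{The cell $SG^\ba$ and the Krichever map}\label{cell-sec}

For a ring $R$ and $\bb\in\Z_{\ge 0}^n$ set
$$\HH=\prod_{i=1}^nR((t_i)),\qquad L=\prod_{i=1}^nR[[t_i]],\qquad
L(\bb)=\prod_{i=1}^nt_i^{-b_i}R[[t_i]].$$
We regard $t_i^q$ as an element of $\HH$ whose other components are zero. We write $e_i=t_i^0$ for
the idempotents and put $t=t_1+\ldots+t_n$. The ring $R$ is embedded in $\HH$ diagonally, and $\HH$
has the topology defined by the submodules $t^kL$. For $h\in\HH$, the coefficient of $t_j^q$ in $h$
is denoted by $h_{j,q}$.

The $R$-points of $SG^\ba$ are the $R$-submodules $W\subset\HH$ such that
\begin{equation}\label{cell-eq}
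W\cap L(\ba)=R,\qquad W+L(\ba)=\HH.
\end{equation}
These conditions imply that
\begin{equation}\label{H1-eq}
\HH/(W+L)\simeq L(\ba)/L\simeq R^g.
\end{equation}
They say precisely that $W$ has a basis consisting of $1$ and of elements
\begin{equation}\label{f-eq}
f_i[-m]=t_i^{-m}+\sum_{j=1}^n\sum_{q\ge -a_j}\al_{ij}[-m,q]\,t_j^q,\qquad 1\le i\le n,\ m>a_i.
\end{equation}
We make $f_i[-m]$ unique by requiring $\al_{ii}[-m,0]=0$. The other coefficients $\al_{ij}[-m,q]$ are
arbitrary, so they identify $SG^\ba$ with an infinite-dimensional affine space over $\Z$.
Note that for $h\in\HH$,
\begin{equation}\label{member-eq}
h\in W\iff h-\sum_j\sum_{k>a_j}h_{j,-k}\,f_j[-k]\in R.
\end{equation}
Applied to the products of two basis elements, this gives polynomial equations on the coordinates.
They define the closed subscheme $ASG^\ba\subset SG^\ba$ of subalgebras.

A {\it system of parameters} is a tuple $s=(s_i)$ with $s_i\in t_i+t_i^2R[[t_i]]$. The substitutions
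$t_i\mapsto s_i$ form the group $\fG(R)$. They are automorphisms of the $R$-algebra $\HH$ preserving
$L(\ba)$, so $\fG$ acts on $SG^\ba$ and on $ASG^\ba$.

Now let $C$ be a family of curves over $R$ with disjoint sections $p_i$ in the smooth locus, such that
$P$ is ample. Suppose that we are given formal parameters, i.e., identifications of the completion of
$\OO_C$ along $p_i$ with $R[[t_i]]$, with $t_i$ vanishing on $p_i$. By (F1), $C\setminus P$ is affine.
Hence the embedding of $\OO(D_\bb)$ into $\varinjlim_k\OO(kP)$ gives an exact sequence
\begin{equation}\label{ex-seq}
0\to H^0(\OO(D_\bb))\to H^0(C\setminus P,\OO)\to\HH/L(\bb)\to H^1(\OO(D_\bb))\to 0,
\end{equation}
whose middle arrow is induced by the Laurent expansion.

Assume that our family belongs to $\tU^{ns,(\infty)}_{g,n}(\ba)$. By Riemann--Roch, $H^0(\OO(D_\ba))$
is spanned by $1$ on each geometric fiber. So (F2) gives $H^0(C,\OO(D_\ba))=R$ and
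$H^1(C,\OO(D_\ba))=0$. By \eqref{ex-seq}, the expansion embeds $H^0(C\setminus P,\OO)$ into $\HH$ as a
subalgebra $W$ satisfying \eqref{cell-eq}. The functions $f_i[-m]$ are compatible with base change,
being unique. We obtain the $\fG$-equivariant {\it Krichever map}
$$\Kr:\tU^{ns,(\infty)}_{g,n}(\ba)\to ASG^\ba.$$

\subsection{The cover associated with a subalgebra}\label{cover-sec}

Fix $d=2+\max_ia_i$. For $W\in ASG^\ba(R)$ set
$$x=\sum_{i=1}^nf_i[-d]\in W,\qquad u=x^{-1}\in t^d(1+tL),\qquad F_k=W\cap x^kL.$$
Then $F_k=0$ for $k<0$ and $F_0=R$. For $k\ge 1$ the module $F_k$ has a basis consisting of $1$ and
the $f_i[-m]$ with $m\le kd$.

\begin{lem}\label{basis-lem}
There are finitely many elements $w_\nu\in F_{k_\nu}$, with $k_\nu\in\{0,1,2\}$, such that for every
$k$ the products $x^lw_\nu$ with $0\le l\le k-k_\nu$ form an $R$-basis of $F_k$, and
$$W=\bigoplus_\nu R[x]\,w_\nu,\qquad L=\bigoplus_\nu R[[u]]\,u^{k_\nu}w_\nu.$$
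\end{lem}

\begin{proof}
Multiplication by $u^k$ identifies $F_k/F_{k-1}$ with a submodule $E_k$ of the finite free module
$E=L/uL$. We have $E_k\subset E_{k+1}$, because $xF_k\subset F_{k+1}$. For $k\ge 1$ we have
$W+x^kL=\HH$, hence
$$E/E_k\simeq x^kL/(F_k+x^{k-1}L)\simeq\HH/(W+x^{k-1}L).$$
Thus $E_k=E$ for $k\ge 2$, and $E_2/E_1$ is free by \eqref{H1-eq}. The modules $E_0=R$ and
$E_1/E_0\simeq F_1/(R+Rx)$ are also free, as one sees from the above basis of $F_1$.

So $E$ has a basis adapted to the flag $E_0\subset E_1\subset E_2$. Lift it to elements
$u^{k_\nu}w_\nu$ with $w_\nu\in F_{k_\nu}$, where those with $k_\nu\le k$ give a basis of $E_k$.
Then the $x^{k-k_\nu}w_\nu$ with $k_\nu\le k$ give a basis of $F_k/F_{k-1}$. This proves the
assertions about $F_k$ and $W=\bigcup F_k$. The assertion about $L$ holds because $L$ is
$u$-adically complete and $u$ is not a zero divisor in it.
\end{proof}

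\begin{prop}\label{Kr-prop}
The map $\Kr$ is an isomorphism over $\Z$.
\end{prop}

\begin{proof}
Given $W\in ASG^\ba(R)$, put $\RR(W)=\bigoplus_{k\ge 0}F_k$ and $C_W=\Proj\RR(W)$. The basis
\eqref{f-eq} shows that this construction commutes with base change. Let $T$ and $X$ be the elements
$1$ and $x$ placed in degree one. By Lemma \ref{basis-lem}, $\RR(W)$ is a finite free graded
$R[T,X]$-module. So we have a finite locally free morphism
$$\phi:C_W\to\P^1_R,$$
and $C_W$ is a family of curves. Its charts $T\neq 0$ and $X\neq 0$ are $\Spec W$ and $\Spec B$, where
$$B=\bigcup_ku^kF_k=\bigoplus_\nu R[u]\,u^{k_\nu}w_\nu\subset L.$$

By the same lemma, $B/u^kB=L/u^kL$ for all $k$. The ideal $I=B\cap tL$ contains $u$, so it follows that
$B/I^k=L/t^kL$ for all $k$, and that $I^d=uB$. In other words, $I$ defines a disjoint union $P$ of $n$
sections $p_i$, the completion along $P$ is $L$, and $dP=\phi^{-1}(\infty)$.

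If $R$ is an algebraically closed field, then $C_W$ is reduced, since $W$ and $B$ are subrings of $\HH$.
It is regular at $p_i$, since the completed local ring there is $R[[t_i]]$. For arbitrary $R$ this
applies to the geometric fibers. So by (F3) the $p_i$ lie in the smooth locus and are Cartier divisors.
The divisor $P$ is ample because $\phi$ is finite. We have $H^0(C_W\setminus P,\OO)=W\subset B[1/u]$,
and the Laurent expansion is the given inclusion $W\subset\HH$. Apply \eqref{ex-seq} to a geometric
fiber, with $\bb=0$ and $\bb=\ba$. By \eqref{cell-eq} and \eqref{H1-eq}, we get
$$h^0(\OO)=1,\qquad h^1(\OO)=g,\qquad h^1(\OO(D_\ba))=0.$$
Thus $(C_W,p_\bullet,t_\bullet)$ is an $R$-point of $\tU^{ns,(\infty)}_{g,n}(\ba)$ whose image is $W$.

Let $(C,p_\bullet,t_\bullet)$ be any $R$-point with image $W$. Then $F_k=H^0(C,\OO(kdP))$ for $k\ge 0$
by \eqref{ex-seq}, so (F1) gives $C\simeq C_W$. Under this isomorphism the inclusion $B\subset L$ is
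the expansion along $P$, so the marked points and the parameters match. Finally, an automorphism of
$(C,p_\bullet,t_\bullet)$ preserves Laurent expansions. It therefore acts trivially on $\RR(W)$ and
is the identity. Hence $\Kr$ is an equivalence on $R$-points for every $R$.
\end{proof}

\subsection{Canonical parameters as roots}\label{root-sec}

In this section and the next one we work over $\Z[1/N]$. Put $m_i=a_i+1$.

\begin{defi}
Let $\Sigma\subset SG^\ba$ be the closed subscheme defined by the following two conditions, for
$i=1,\ldots,n$:
\begin{itemize}
\item[(S1)] $e_if_i[-m_i]=t_i^{-m_i}$, that is, $\al_{ii}[-m_i,q]=0$ for all $q$;
\item[(S2)] $\beta_i=0$, where, reading the index $i+1$ modulo $n$,
$$\beta_i=\begin{cases}
\al_{i,i+1}[-m_i,0], & n\ge 2,\\
\al_{11}[-m_1-2,-2]-\al_{11}[-m_1-1,-1], & n=1,\ g\ge 2,\\
\al_{11}[-3,-1], & n=g=1.
\end{cases}$$
\end{itemize}
\end{defi}

Each of these equations eliminates one coordinate, and infinitely many coordinates remain.
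So $\Sigma$ is an infinite-dimensional affine space.

\begin{prop}\label{section-prop}
The subscheme $\Sigma$ is a section for the action of $\fG$ on $SG^\ba$.
\end{prop}

\begin{proof}
Let $W\in SG^\ba(R)$. We must show that there is exactly one system of parameters $s$ such that $W$,
expanded in $s$, satisfies (S1) and (S2).

Let $f_i=f_i[-m_i]$. Since $s_i^{-m_i}\equiv t_i^{-m_i}$ modulo $L(\ba)$, the corresponding basis
element for $s$ differs from $f_i$ by a constant. So $s$ satisfies (S1) if and only if
$$s_i^{-m_i}=e_i(f_i+c_i),\qquad i=1,\ldots,n,$$
for some $c=(c_i)\in R^n$. For each $c$ these equations have a unique solution $s(c)$, as the $m_i$
are invertible. It remains to see that (S2) determines $c$.

Let $\beta_i(c)$ be the value of $\beta_i$ computed in $s=s(c)$, and put $z=s(0)$. Then
\begin{equation}\label{root-eq}
s_i^q=z_i^q(1+c_iz_i^{m_i})^{-q/m_i}=z_i^q-\frac{q}{m_i}c_iz_i^{q+m_i}+O(z_i^{q+2m_i}).
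\end{equation}
In particular, $s_i^q\equiv z_i^q$ modulo $tL$ for $q\ge -a_i$. Hence an element of $L(\ba)$ has the
same polar and constant coefficients in $s$ as in $z$. If $n\ge 2$, this applies to $e_{i+1}f_i$ and
gives
$$\beta_i(c)=\beta_i(0)+c_i.$$

If $n=1$, write $m=g+1$ and drop the index $i$. For $1\le k\le g$, formula \eqref{root-eq} gives
$$z^{-m-k}\equiv s^{-m-k}-\frac{m+k}{m}\,c\,s^{-k}\mod tL.$$
So passing from $z$ to $s$ subtracts $(m+k)c/m$ from $\al_{11}[-m-k,-k]$. Therefore
$\beta(c)=\beta(0)-c/m$ if $g\ge 2$, and $\beta(c)=\beta(0)-3c/2$ if $g=1$.
In all cases the coefficient of $c_i$ is a unit, so (S2) holds for exactly one $c$.
\end{proof}

\subsection{Finite generation}\label{finite-sec}

\begin{prop}\label{finite-prop}
The ring $A$ of functions on $\Sigma\cap ASG^\ba$ is finitely generated over $\Z[1/N]$.
\end{prop}

\begin{proof}
Apply Lemma \ref{basis-lem} to the universal subalgebra $W$ over $R=A$. It gives
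$\HH=\bigoplus_\nu A((u))w_\nu$. For a $\Z[1/N]$-subalgebra $A'\subset A$ consider the closed subgroup
$$\HH'=\bigoplus_\nu A'((u))\,w_\nu\subset\HH.$$
Since $W=\bigoplus A[x]w_\nu$, any given element of $W$ lies in $\HH'$ once $A'$ contains a certain
finite set. So we can choose a finitely generated $A'$ such that
\begin{itemize}
\item[(a)] $\HH'$ contains $1$, all the products $w_\mu w_\nu$, and all $f_i[-m]$ with $m\le 2d$;
\item[(b)] $A'$ contains the $n$ constant terms of each $u^{k_\nu}w_\nu$.
\end{itemize}
By (a), $\HH'$ is a subring containing $A'((u))$. By (b), the constant terms of any element of
$\HH'\cap L=\bigoplus A'[[u]]u^{k_\nu}w_\nu$ lie in $A'$. We will show that $A'=A$.

\medskip

\noindent
{\bf Step 1.} {\it The ring $\HH'$ contains $e_i$, $t_i$ and $t_i^{-1}$.}
The element $uf_i[-d]\in\HH'$ is congruent to $e_i$ modulo $tL$. Its iterates under
$y\mapsto 3y^2-2y^3$ converge to $e_i$, so $e_i\in\HH'$. Next, the element $e_iuf_i[-d+1]\in\HH'$ has
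the form $t_iz$ with $z\in e_i+t_iA[[t_i]]$. By (S1),
$$z^{m_i}=(t_iz)^{m_i}f_i[-m_i]\in\HH'.$$
The binomial series for $(z^{m_i})^{-1/m_i}$ in $A[[t_i]]$ now shows that $z^{-1}\in\HH'$.
Hence $t_i\in\HH'$, and $t_i^{-1}=t_i^{a_i}f_i[-m_i]\in\HH'$.

\medskip

\noindent
{\bf Step 2.} {\it All the coefficients $h_{i,q}$ of an element $h\in\HH'$ lie in $A'$.}
We use induction on $q$, starting from $q\ll 0$. By Step 1 and the induction hypothesis,
$t_i^{-q}(h-\sum_{q'<q}h_{i,q'}t_i^{q'})$ belongs to $\HH'\cap L$. Its $i$th constant term is $h_{i,q}$.

\medskip

\noindent
{\bf Step 3.} {\it All the $f_i[-m]$ lie in $\HH'$.}
We use induction on $m$, for all $i$ at once. By (a) we may assume that $m>2d$. The element
$h=xf_i[-m+d]$ lies in $W\cap\HH'$, and all the poles of $h-t_i^{-m}$ have order less than $m$.
By \eqref{member-eq},
$$h-\sum_j\sum_{a_j<k<m}h_{j,-k}\,f_j[-k]=f_i[-m]+c$$
for some $c\in A$. The left-hand side lies in $\HH'$ by Step 2 and the induction hypothesis.
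Its $i$th constant term is $c$, so $c\in A'$ and $f_i[-m]\in\HH'$.

\medskip

By Steps 2 and 3, $A'$ contains all the coordinates $\al_{ij}[-m,q]$, and these generate $A$.
\end{proof}

\subsection{Proof of Theorems A and B}\label{proof-sec}

Consider an $R$-point of $\tU^{ns}_{g,n}(\ba)$, where $R$ is any ring. The tangent vector at $p_i$
trivializes the conormal bundle of $p_i$. The infinitesimal neighborhoods of $p_i$ are affine, so
this trivialization lifts to a formal parameter. The group $\fG(R)$ permutes the choices of such
lifts simply transitively. By Proposition \ref{Kr-prop}, we get an equivalence with the action
groupoid,
\begin{equation}\label{groupoid-eq}
\tU^{ns}_{g,n}(\ba)(R)\simeq[ASG^\ba(R)/\fG(R)],
\end{equation}
which is functorial in $R$.

Over $\Z[1/N]$, Proposition \ref{section-prop} and the $\fG$-invariance of $ASG^\ba$ give
$$ASG^\ba\simeq\fG\times(\Sigma\cap ASG^\ba).$$
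So the action of $\fG$ is free, and \eqref{groupoid-eq} becomes
$$\tU^{ns}_{g,n}(\ba)\simeq ASG^\ba/\fG\simeq\Sigma\cap ASG^\ba.$$
Together with Propositions \ref{Kr-prop} and \ref{section-prop}, this proves Theorem B. The affine
scheme on the right is of finite type by Proposition \ref{finite-prop}. Rescaling the tangent
vectors is an action of $\G_m^n$ on the functor it represents. This proves Theorem A(i).

For part (ii), let $W\in ASG^{(\ba,0)}(R)$, and let $W^\flat\subset W$ be the subalgebra of elements
with no pole in $t_{n+1}$. Since the last weight is zero, $W^\flat$ has a basis consisting of $1$
and the $f_i[-m]$ with $i\le n$. So omitting the last component maps $W^\flat$ isomorphically onto a
point $\overline{W}\in ASG^\ba(R)$. This construction commutes with base change and with changes of
parameters, so by \eqref{groupoid-eq} it defines $\forg_{n+1}$, already over $\Z$. The inclusion
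$\overline{W}\simeq W^\flat\subset W$ gives the required map of affine curves
$\Spec W\to\Spec\overline{W}$. Note that $W^\flat=H^0(C\setminus\{p_1,\ldots,p_n\},\OO)$, so the
curve is unchanged whenever $p_1+\ldots+p_n$ is ample on it.

For part (iii), let $W$ be the universal subalgebra over $\Sigma\cap ASG^\ba$. For each $l$ consider
the map
$$\pi_l:L(\ba_l)/L\to\HH/(W+L)\simeq L(\ba)/L$$
between free modules of rank $g$. It commutes with base change. At a geometric point its cokernel is
$\HH/(W+L(\ba_l))$, which is $H^1(\OO(D_{\ba_l}))$ by \eqref{ex-seq}. So the open substack
$\bigcap_l\tU^{ns}_{g,n}(\ba_l)$ is the nonvanishing locus of $\prod_l\det\pi_l$.
\qed

\begin{rem}
Affineness was proved without Section \ref{finite-sec}. One can therefore omit that section if one
takes for granted that $\tU^{ns}_{g,n}(\ba)$ is locally of finite type, as follows from the
corresponding property of the stack of all curves (see \cite{Hall}). We gave the direct argument to
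keep the proof elementary.
\end{rem}

\section{More on the canonical parameters}\label{more-sec}

\subsection{The primes dividing $N$}

The next result shows that neither Theorem A(i) nor Theorem B holds over a larger open subset of
$\Spec\Z$.

\begin{prop}\label{sharp-prop}
For each prime $\ell$ dividing $N$, the stack $\tU^{ns}_{g,n}(\ba)$ has a point over
$R=\mathbb{F}_\ell[\eps]/(\eps^2)$ with a nontrivial automorphism.
\end{prop}

\begin{proof}
Let $W\in ASG^\ba(R)$ be spanned by $1$ and the $t_i^{-m}$ with $m>a_i$. This is the cuspidal curve
of \cite[Sec.\ 2.1]{P}. By \eqref{groupoid-eq}, it suffices to find a nontrivial element of $\fG(R)$
preserving $W$. The substitution $t_i\mapsto t_i+\eps t_i^{k+1}$ sends $t_i^{-m}$ to
$t_i^{-m}-m\eps t_i^{k-m}$. If $\ell$ divides $a_i+1$, then it preserves $W$ for $k=1$.
In the remaining case, $g=n=1$ and $\ell=3$, it preserves $W$ for $k=2$.
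\end{proof}

\subsection{The section $\Sigma^{\ba,i_0}$}

Here we work over $\Q$. Fix $i_0$ with $a_{i_0}>0$. In our normalization of the coordinates, the
subscheme $\Sigma^{\ba,i_0}\subset SG^\ba$ of \cite[Sec.\ 1.4]{P} is given by the equations
\begin{align}
&\al_{ii}[-m,-a_i]=0 &&\text{for } a_i>0,\ m>a_i,\label{old1-eq}\\
&\al_{ii}[-1,q]=\al_{i,i_0}[-1,0]=0 &&\text{for } a_i=0,\ q\ge 1.\label{old2-eq}
\end{align}
It is a coordinate subspace of infinite dimension. The corresponding parameters, which go back to
\cite[Lem.\ 4.1.3]{FP}, can also be written in closed form. They are the classical natural
parameters of certain differentials.

\begin{prop}\label{old-section-prop}
Over $\Q$, the section in Theorem B can be taken to be $\Sigma^{\ba,i_0}$.
\end{prop}

\begin{proof}
Let $W\in SG^\ba(R)$. Again we must show that the equations hold in exactly one system of parameters
$s$. Suppose that $a_i>0$. By \eqref{cell-eq}, there is a unique $R$-linear map $\lambda:\HH\to R$
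which vanishes on $W$ and is given by $h\mapsto h_{i,-a_i}$ on $L(\ba)$. It is the same for all
systems of parameters. On $R((t_i))$ it has the form $h\mapsto\operatorname{Res}(h\omega)$ for a
unique formal differential $\omega$. Applying $\lambda$ to \eqref{f-eq}, with the coordinates computed
in $s$, we find that
$$\omega=\Bigl(s_i^{a_i-1}-\sum_{m>a_i}\al_{ii}[-m,-a_i]\,s_i^{m-1}\Bigr)ds_i.$$
So \eqref{old1-eq} says that $\omega=s_i^{a_i-1}ds_i$. The unique solution is
$s_i=(a_i\int\omega)^{1/a_i}$, where the primitive is taken without a constant term.

In particular, $s_{i_0}$ is now determined. For $a_i=0$, the equations \eqref{old2-eq} say that
$s_i^{-1}=e_i(f_i[-1]+c_i)$, where $c_i\in R$ is such that $f_i[-1]+c_i$ has no constant term in
$s_{i_0}$. This determines $c_i$ and $s_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} D.~Badulin, V.~Levashev, {\it Algebraic Krichever correspondence}, arXiv:2612.47624.

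\bibitem{DW} R.~Dedekind, H.~Weber, {\it Theorie der algebraischen Functionen einer Ver\"anderlichen},
J. Reine Angew. Math. 92 (1882), 181--290.

\bibitem{FP} R.~Fisette, A.~Polishchuk, {\it $A_\infty$-algebras associated with curves and rational
functions on $\mathcal{M}_{g,g}$. I}, Compos. Math. 150 (2014), 621--667.

\bibitem{EGA} A.~Grothendieck, J.~Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique II--IV},
Publ. Math. IH\'ES, 1961--1967.

\bibitem{Hall} J.~Hall, {\it Moduli of singular curves}, arXiv:1011.6007.

\bibitem{Mulase} M.~Mulase, {\it Category of vector bundles on algebraic curves and
infinite-dimensional Grassmannians}, Internat. J. Math. 1 (1990), 293--342.

\bibitem{Mum} D.~Mumford, {\it An algebro-geometric construction of commuting operators and of
solutions to the Toda lattice equation, Korteweg--de Vries equation and related non-linear equations},
in {\it Proc. Internat. Symp. on Algebraic Geometry (Kyoto, 1977)}, 115--153.

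\bibitem{MP} J.~M.~Mu\~noz Porras, F.~J.~Plaza Mart\'in, {\it Equations of the moduli of pointed
curves in the infinite Grassmannian}, J. Differential Geom. 51 (1999), 431--469.

\bibitem{P-ainf} A.~Polishchuk, {\it Moduli of curves as moduli of $A_\infty$-structures},
Duke Math. J. 166 (2017), 2871--2924.

\bibitem{P} A.~Polishchuk, {\it Moduli of curves, Gr\"obner bases, and the Krichever map},
Adv. Math. 305 (2017), 682--756; arXiv:1509.07241.

\bibitem{P-ns} A.~Polishchuk, {\it Moduli of curves with nonspecial divisors and relative moduli of
$A_\infty$-structures}, J. Inst. Math. Jussieu 18 (2019), 1295--1329; arXiv:1511.03797.

\bibitem{P-W} A.~Polishchuk, {\it Contracting the Weierstrass locus to a point}, arXiv:1611.04243.

\bibitem{Quandt} I.~Quandt, {\it On a relative version of the Krichever correspondence},
arXiv:alg-geom/9606015.

\bibitem{SW} G.~Segal, G.~Wilson, {\it Loop groups and equations of KdV type},
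Publ. Math. IH\'ES 61 (1985), 5--65.

\end{thebibliography}

\end{document}
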